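\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofsect}[1]
{\vskip0.1cm\noindent{\bf #1.}\hskip0.5cm}{\hfill\rule{1ex}{1.4ex}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rt}{\varrho}
\newcommand{\la}{\lambda}

\begin{document}

\title{Random walks that change their environment,\\
on non-amenable graphs and on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
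We study a particle moving in a random environment, whose first few departures from each vertex
follow an arbitrary random rule. Examples are excited random walks, and walks that change the
weight of an oriented edge when they first cross it. We prove that such a walk is almost surely
transient on every non-amenable Cayley graph, and more generally on non-amenable unimodular random
graphs, provided that the environment is stationary and satisfies a first moment condition.
No independence is assumed, and the interaction may be arbitrarily strong. On $\Z^d$, $d\ge2$,
we show that simple random walk with i.i.d.\ changes, whose numbers have exponential tails,
visits $n^{1-o(1)}$ vertices in $n$ steps. In particular, the directed once-reinforced random
walk has no collapsed phase. The proof of transience starts a walk from every vertex, and uses
cycle popping to make these walks share the changes among them.

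\section{Introduction}\label{intro}

Suppose that each vertex of a graph carries random transition probabilities, which only come into
force once the vertex has been left a certain number of times. Until then, departures from it
follow some other rule. We ask whether such changes in the environment can hold a walk back,
either by making it recurrent or by confining it to a small set.

On trees, much is known. Lyons \& Pemantle~\cite{LP} found the criterion for transience in a fixed
i.i.d.\ environment. Barbour \& Collevecchio~\cite{BC}, whose paper is our starting point, treated
Markovian environments on Galton--Watson trees, and allowed the walk to change the weight of the
edge from a parent to a child on first crossing it. For once-reinforced walks on trees, see
\cite{DKL}, \cite{Co} and~\cite{CKS}; for excited walks, see \cite{Vo}, \cite{BS} and~\cite{MN};
and for fixed i.i.d.\ environments on Cayley trees, see~\cite{ABD}. These arguments depend on the
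absence of cycles. On graphs with cycles, the transience theorems known to us for once-reinforced
and excited walks are of two kinds. Some use a special structure, such as a direction that all the
excitations favour (see \cite{BW}, \cite{Ze} and the survey~\cite{KZ}). The others need the
interaction to be weak. Thus Collevecchio \& Tarr\`es~\cite{CT} proved that the once-reinforced
walk is transient on non-amenable graphs if the reinforcement is small, and Elboim \&
Kozma~\cite{EK} did so on $\Z^d$, $d\ge6$.

Here we give a method that needs neither a tree nor a small parameter. In Section~\ref{simple},
we apply it to excited random walks on a non-amenable group, and bound the expected number of
returns in terms of the mean number of excitations at a vertex (Theorem~\ref{thm1}).
Section~\ref{general} contains our main result, Theorem~\ref{thm2}, in which the graph, the
environment and the changes are all random, with arbitrary dependence between them. It shows that
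the walk is then still transient. In Section~\ref{lattice}, we turn to~$\Z^d$. There, the strongly
once-reinforced walk is conjectured to collapse, visiting only about $n^{d/(d+1)}$ vertices in $n$
steps; see~\cite{EK} for the conjecture, which goes back to Sidoravicius and Beffara, and
\cite{CT} and~\cite{BP} for lower bounds on the range, with exponents $d/(d+2)$ and $d/(d+1)$.
Theorem~\ref{thm3} shows that the exponent is~$1$ for the directed version of that walk, which is
also considered in~\cite{CT}, whatever the strength of the reinforcement.

Two limitations should be stated. Our results do not cover the undirected once-reinforced walk,
in which a departure from one vertex changes the rule at another. Also, on~$\Z^d$, $d\ge3$, we
bound the number of returns up to time~$n$ by a multiple of $\ln n$, but do not prove transience.

We use the stacks of Diaconis \& Fulton~\cite{DF} and the cycle popping of Wilson~\cite{Wi}.
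The idea of balancing the displacement of a walk against the excitations that it has used appears
in Zerner~\cite{Ze}. A single walk can meet fresh excitations at a positive fraction of its steps,
and the balance then says little about its returns. The new step is to draw up the balance for all
the walks in Wilson's algorithm together, so that each excitation is counted only once.

Let $\Gcal$ be an infinite, connected, locally finite graph with root~$\rt$, and write $x\sim y$
if $x$ and~$y$ are neighbours. An \emph{environment} assigns to each vertex~$x$ probabilities
$\omega(x,y)>0$, $y\sim x$, that sum to~$1$, and a finite, possibly empty \emph{word}
\[
   c_x \ =\ \bigl(c_x(1),\ldots,c_x(M_x)\bigr),
\]
whose letters are neighbours of~$x$. The walk $\bX=\{X_n,\,n\ge0\}$ starts at~$\rt$. On its $k$-th
visit to~$x$, it moves to $c_x(k)$ if $k\le M_x$. If $k>M_x$, it moves to~$y$ with probability
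$\omega(x,y)$, independently of the past. We write $\bbP$ and~$\bbE$ for the law of the graph and
the environment, $\bP_\omega$ and~$\bE_\omega$ for the law of the walk given both (including the
words), and $\bP$ and~$\bE$ for the annealed law. Let $Z$ be the total number of visits to~$\rt$.
Almost surely, if one vertex is visited infinitely often, then all are. We call $\bX$
\emph{transient} if $\bP(Z<\infty)=1$.

Since the words are random, this description includes excited random walks with finitely many
excitations at each vertex: the word records their outcomes. It also includes the walk that
\emph{changes its environment once}. In that model, the oriented edge $(x,y)$ has weight
$A(x,y)>0$ until it is first crossed from $x$ to~$y$, and weight $A'(x,y)>0$ afterwards, and the
walk leaves a vertex with probabilities proportional to the current weights. The successive
departures from~$x$ can be sampled in advance. We take $c_x$ to be their list, up to the moment
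when every neighbour has appeared, and $\omega(x,\cdot)$ proportional to $A'(x,\cdot)$. The choice
$A\equiv1$, $A'\equiv\delta$ gives the \emph{directed once-reinforced random walk}.

We always suppose that $\Gcal$, marked with its environment, is \emph{unimodular}~\cite{AL}. This
means that it satisfies the mass transport principle
\begin{equation}\label{mtp}
   \bbE\sum_x T(\rt,x)\ =\ \bbE\sum_x T(x,\rt)
\end{equation}
for every measurable $T\ge0$ that depends only on the isomorphism class of the marked graph with
two distinguished vertices. On a Cayley graph, \eqref{mtp} holds whenever the environment is
\emph{stationary}, that is, when its law is invariant under the group. A further random object is
called \emph{invariant} if \eqref{mtp} still holds when it is included among the marks. This is so
for anything constructed from the marks and from independent random labels without reference to
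the root. Finally, we set
\[
   \ell(x)\ :=\ 1+\max_{y\sim x}\,\max\{-\ln\omega(x,y),\,-\ln\omega(y,x)\}.
\]

\section{Excited random walks on non-amenable groups}\label{simple}

We begin with the case in which the walk moves as a simple random walk once the words have been
used. Recall that a Cayley graph is non-amenable if and only if the spectral radius of simple
random walk on it is less than~$1$ (Kesten~\cite{Ke}).

\begin{theorem}\label{thm1}
Let $\Gcal$ be a Cayley graph of degree~$D$ and spectral radius $r<1$, and let $\omega\equiv1/D$.
For any stationary law of the words,
\[
   \bE[Z]\ \le\ \frac{(1+\ln D)(1+2\,\bbE[M_\rt])}{1-r}.
\]
In particular, $\bX$ is transient if $\bbE[M_\rt]<\infty$.
\end{theorem}

\noindent The proof rests on two propositions. We prove them in the general setting of
Section~\ref{intro}, since they are needed again later.

Place at each vertex~$x$ a stack of \emph{instructions}, consisting of the letters of~$c_x$,
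followed by independent samples from $\omega(x,\cdot)$. A walk \emph{reads} the top instruction at
its position, discards it, and moves as it indicates. The walk from~$\rt$ has the law of~$\bX$.
We shall also allow an instruction~$\dagger$, on reading which the walk stops.

For given stacks, let $N_a(x)\le\infty$ be the number of instructions read at~$x$ by a walk that
starts at~$a$ and has the stacks to itself. If this walk stops, let $\gamma_a$ be the set of
vertices that remain on its path when loops are erased in the order in which they are formed.
For a set $S$ of vertices, define
\[
    N_S(x)\ :=\ \sup_{a\in S}N_a(x),\qquad F_S\ :=\ \bigcup_{a\in S}\gamma_a ,
\]
with $N_\emptyset:=0$. A \emph{cycle} is a cyclic sequence of distinct vertices, the top
instruction at each of which points to the next. To \emph{pop} it is to discard these instructions.

In \emph{Wilson's algorithm}, walks are started in turn from a list of vertices, each using the
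instructions that its predecessors have left unread. A walk is stopped when it reads~$\dagger$, or
when it is in the current \emph{forest}, which is the union of the loop erasures of the earlier
walks.

\begin{proposition}\label{pop}
{\rm (i)} Suppose that finitely many cycles are popped in succession, discarding $u(x)$
instructions at each~$x$. In the remaining stacks, the walk from~$a$ reads $(N_a(x)-u(x))_+$
instructions at~$x$. If it stops, its loop erasure is~$\gamma_a$.

{\rm (ii)} Suppose that the walk from each vertex stops. After Wilson's algorithm has been run
from a finite set~$S$, the number of instructions read at~$x$ is $N_S(x)$, and the forest is~$F_S$.
\end{proposition}

\begin{proofsect}{Proof}
For (i), it is enough, by induction, to pop a single cycle~$C$. If the original walk never
meets~$C$, nothing changes. Otherwise, on first meeting~$C$, it goes once around~$C$, and the
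loop so formed is erased immediately. The new walk is the original one with this loop deleted.
In both cases, it reads $(N_a-\one_C)_+$ instructions, and has the same loop erasure.

For (ii), suppose that the claim holds for~$S$, and start the next walk at~$a$. The loops erased
so far, in their order of erasure, are a succession of popped cycles; let $u$ count their
instructions. The other instructions that have been read are one at each vertex of~$F_S$, and
they lead through $F_S$ to~$\dagger$. Thus $N_S=u+\one_{F_S}$. In the stacks with just these cycles
popped, the walk from~$a$ agrees with the next walk of the algorithm until it meets~$F_S$, if it
does, and then follows $F_S$ to~$\dagger$. By~(i), the new forest is therefore $F_S\cup\gamma_a$.
Also by~(i), we have $N_a\le u+1$ on~$F_S$, and the next walk of the algorithm reads $(N_a-u)_+$
instructions outside~$F_S$. Hence the new total is $\max\{N_S,N_a\}$.
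\end{proofsect}

To make the walks stop, we introduce killing. For $0<\la\le1/2$, let $\Gcal_\la$ be the subgraph
induced by $\{x\colon\ell(x)\le1/\la\}$, and set
\[
    P_\la(x,y)\ :=\ (1-\la)\,\omega(x,y),\qquad x,y\in\Gcal_\la .
\]
Replace each instruction by~$\dagger$ independently with probability~$\la$, and also whenever it
points out of~$\Gcal_\la$. For $a\notin\Gcal_\la$, put $N_a:=0$ and $\gamma_a:=\emptyset$. Then
\begin{equation}\label{life}
    \bE_\omega\sum_x N_a(x)\ \le\ 1/\la\qquad\mbox{for all }a.
\end{equation}
Write $Z_\la$ for the value of $N_\rt(\rt)$ in these stacks. Under the obvious coupling,
$Z_\la\uparrow Z$ as $\la\downarrow0$. Note also that, for neighbours $x,y$ in~$\Gcal_\la$,
\begin{equation}\label{ell}
    \min\{P_\la(x,y),P_\la(y,x)\}\ \ge\ e^{-\ell(x)}.
\end{equation}

\begin{proposition}\label{crit}
Let $0<q\le1$, and let $B\subset\Gcal_\la$ be an invariant random set, independent of the stacks
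given the environment. Suppose that, almost surely, there is a function
$f\colon\Gcal_\la\to(0,\infty)$ such that
\begin{equation}\label{super}
     P_\la f\ \le\ (1-q\one_B)f .
\end{equation}
Then
\[
     \bE\bigl[Z_\la\one_B(\rt)\bigr]\ \le\ q^{-1}\,\bbE\bigl[(1+2M_\rt)\,\ell(\rt)\bigr].
\]
\end{proposition}

\noindent We stress that $f$ is not required to be invariant.

\begin{proofsect}{Proof}
Fix the environment, $B$ and~$f$. Give an instruction at $x\in\Gcal_\la$ the \emph{score}
$\ln\{f(x)/f(y)\}$ if it points to~$y$, and the score~$1$ if it is~$\dagger$. By \eqref{ell}
and~\eqref{super}, the score is at most $\ell(x)\le1/\la$ in absolute value. Since
$-\ln t\ge1-t$, the mean score of an instruction lying below the word~$c_x$ is at least
\[
   \sum_y P_\la(x,y)\Bigl(1-\frac{f(y)}{f(x)}\Bigr)+1-\sum_yP_\la(x,y)
   \ =\ 1-\frac{P_\la f(x)}{f(x)}\ \ge\ q\one_B(x).
\]
Each of the first $M_x$ instructions has score at least $-\ell(x)\ge q\one_B(x)-2\ell(x)$.

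Run Wilson's algorithm from a finite set~$S$, and then from~$a$. The scores around a loop sum to
zero. By Proposition~\ref{pop}, the total score of the last walk is thus at most
$\sum_{x\in F_{S\cup\{a\}}\setminus F_S}\ell(x)$, and this walk reads the instructions at~$x$
numbered from $N_S(x)+1$ to $N_{S\cup\{a\}}(x)$. Whenever an instruction is read, its conditional
law, given all those read before, is its original law. The scores are bounded, and the number of
steps has finite mean, so that optional stopping gives
\begin{equation}\label{onewalk}
   q\,\bE_\omega\sum_{x\in B}\bigl\{N_{S\cup\{a\}}(x)-N_S(x)\bigr\}
   \ \le\ \bE_\omega\sum_x\bigl\{\Phi_{S\cup\{a\}}(x)-\Phi_S(x)\bigr\},
\end{equation}
where
\[
    \Phi_S(x)\ :=\ \ell(x)\bigl(\one_{F_S}(x)+2\min\{N_S(x),M_x\}\bigr).
\]
The function $f$ no longer appears in~\eqref{onewalk}.

By \eqref{life} and mass transport, $\bE\sum_aN_a(\rt)\le1/\la$. Hence, almost surely, for
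each~$x$ there are only finitely many $a$ with $N_a(x)>0$. Moreover, both sums
in~\eqref{onewalk} involve only the vertices at which $N_a>0$, and are at most
$3\la^{-1}\sum_xN_a(x)$. By dominated convergence, \eqref{onewalk} therefore holds for infinite
sets~$S$ as well.

Now give the vertices i.i.d.\ uniform labels, independent of everything else, and let $S(a)$ be
the set of vertices whose label is less than that of~$a$. Let $T(a,x)$ and $T'(a,x)$ be the
quantities
\[
   \one_B(x)\bigl\{N_{S(a)\cup\{a\}}(x)-N_{S(a)}(x)\bigr\}
   \quad\mbox{and}\quad \Phi_{S(a)\cup\{a\}}(x)-\Phi_{S(a)}(x),
\]
respectively. Averaging \eqref{onewalk} with $a=\rt$ and $S=S(\rt)$, and then applying mass
transport to each side, we obtain
\[
    q\,\bE\sum_aT(a,\rt)\ \le\ \bE\sum_aT'(a,\rt).
\]
Each sum has finitely many non-zero terms, and telescopes when they are arranged in the order of
their labels. The first equals $\one_B(\rt)N_{\Gcal}(\rt)\ge\one_B(\rt)Z_\la$, and the second
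equals $\Phi_{\Gcal}(\rt)\le(1+2M_\rt)\ell(\rt)$.
\end{proofsect}

\begin{proofsect}{Proof of Theorem~\ref{thm1}}
Here $\ell\equiv1+\ln D$, and $\Gcal_\la=\Gcal$ for small~$\la$. Let $P$ be the kernel of simple
random walk. For $r<s<1$, the function $f(x):=\sum_{n\ge0}s^{-n}P^n(x,\rt)$ is finite and positive,
and $P_\la f\le Pf\le sf$. Apply Proposition~\ref{crit} with $B=\Gcal$ and $q=1-s$, and let
$\la\downarrow0$ and $s\downarrow r$.
\end{proofsect}

\begin{remark}
The linear dependence on $\bbE[M_\rt]$ is best possible: if a generator $g$ has order two, and
$c_x$ consists of $m$ copies of~$xg$, then $Z>m$. Infinite words cannot be allowed, even if they
are i.i.d., since the rotor walk with uniformly random rotors on the binary tree is
recurrent~{\rm\cite{AH}}.
\end{remark}

\section{General stationary environment}\label{general}

We now let both the graph and~$\omega$ be random. The kernel $\omega$ may then have traps of
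unbounded depth, and its spectral radius can be~$1$, even on a regular tree. It is for this reason
that Proposition~\ref{crit} only asks for strict inequality on a set~$B$.

We suppose that the marked graph is ergodic, in the sense that events that do not depend on the
position of the root are trivial, and we make two assumptions.

\medskip
\noindent{\bf Assumption 1.}\ {\sl There exists $\iota>0$ such that, for every invariant partition
of the vertices into finite cells,
\[
    \bbE\,\#\{y\sim\rt\colon\ y\mbox{ is not in the cell of }\rt\}\ \ge\ \iota .
\]}

\noindent{\bf Assumption 2.}\ {\sl $\bbE[\deg\rt]<\infty$ and
$\bbE[(1+M_\rt)\,\ell(\rt)]<\infty$.}

\medskip
\noindent Assumption~1 is the usual notion of non-amenability for unimodular graphs~\cite{AL}.

\begin{example}\label{ex}
By mass transport, the expectation in Assumption~1 equals $\bbE[\,|\partial C|/|C|\,]$, where $C$
is the cell of~$\rt$ and $\partial C$ is its edge boundary. Hence the assumption holds on any
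non-amenable Cayley graph. On a tree, a cell $C$ spans fewer than $|C|$ edges, so that the same
expectation is at least $\bbE[\deg\rt]-2$. This is positive if the tree has infinitely many ends
{\rm(\cite{AL}, Theorem~6.2)}. An instance is the unimodular Galton--Watson tree with offspring
law $(p_k)$ of mean $b\in(1,\infty)$, conditioned to be infinite. In this tree, the root has degree
$k+1$ with probability proportional to $p_k/(k+1)$, and all other vertices reproduce according
to~$(p_k)$.
\end{example}

\begin{theorem}\label{thm2}
Under Assumptions 1 and~2, the walk $\bX$ is transient.
\end{theorem}

\begin{corollary}\label{once}
Let $\Gcal$ be a non-amenable Cayley graph, or the Galton--Watson tree of Example~\ref{ex}. If the
weights $(A,A')$ are invariant, and are bounded away from $0$ and~$\infty$, then the walk that
changes its environment once is transient. In particular, the directed once-reinforced random
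walk is transient for every $\delta>0$.
\end{corollary}

The main task is to verify the hypothesis of Proposition~\ref{crit}, with constants that do not
depend on~$\la$.

\begin{proposition}\label{hardy}
Under Assumptions 1 and~2, there exist $\alpha,q\in(0,1]$ with the following property. For all
small enough~$\la$, there is an invariant set $B\subset\Gcal_\la$, constructed from $\omega$ and
from independent randomness, such that $\bbP(\rt\in B)\ge\alpha$, and such that \eqref{super}
almost surely has a positive solution.
\end{proposition}

\begin{proofsect}{Proof}
Choose $L\ge2$ so large that
\[
    \bbE\,\#\bigl\{y\sim\rt\colon\ \max\{\ell(\rt),\ell(y)\}>L\bigr\}\ \le\ \iota/8 .
\]
Set $D:=e^L$ and $K:=8DL/\iota$, and take $\la\le1/L$. Any vertex with $\ell(x)\le L$ belongs
to~$\Gcal_\la$ and has degree at most~$D$. For $y\in\Gcal_\la$, define
\[
     \mu(y)\ :=\ \la\sum_{x\in\Gcal_\la}\sum_{n\ge0}P_\la^n(x,y).
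\]
Mass transport gives $\bbE[\mu(\rt);\,\rt\in\Gcal_\la]\le1$, so that $\mu$ is almost surely finite
everywhere. It is positive, and $\mu P_\la=\mu-\la$. Hence, by~\eqref{ell},
$|\ln\mu(x)-\ln\mu(y)|\le\ell(x)$ for neighbours $x,y$ in~$\Gcal_\la$.

We have no control over the variation of~$\mu$ at large distances, so we cut the graph into pieces
on which it varies by a bounded factor. Let $U$ be an independent uniform variable on $[0,K]$.
\emph{Retain} an edge if both its endpoints satisfy $\ell\le L$, and if
$\lfloor(\ln\mu+U)/K\rfloor$ has the same value at both. The expected number of edges at~$\rt$ that
are not retained is at most $\iota/8+DL/K=\iota/4$. Proposition~\ref{prune} in the Appendix thus
yields an invariant set~$B$, with $\bbP(\rt\in B)\ge\alpha:=\iota/(2D)$, such that each finite
$C\subset B$ is joined to $B\setminus C$ by at least $\eta|C|$ retained edges, where
$\eta:=\iota/8$. In particular, every vertex of~$B$ lies on a retained edge, and so
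$B\subset\Gcal_\la$.

Let $H$ be a component of the graph formed by $B$ and the retained edges within it, and let $g$
have finite support. Applying the isoperimetric bound to the level sets of~$g^2$, and then using
the Cauchy--Schwarz inequality, we have
\begin{align*}
   \eta\sum_{x\in H}g(x)^2\ &\le\ \sum_{\{x,y\}\in H}|g(x)^2-g(y)^2|\\
   &\le\ \Bigl(\sum_{\{x,y\}\in H}(g(x)-g(y))^2\Bigr)^{1/2}
         \Bigl(2D\sum_{x\in H}g(x)^2\Bigr)^{1/2},
\end{align*}
and hence
\begin{equation}\label{cheeger}
    \sum_{\{x,y\}\in H}(g(x)-g(y))^2\ \ge\ \frac{\eta^2}{2D}\sum_{x\in H}g(x)^2 .
\end{equation}
Write $\langle g,h\rangle:=\sum_{x\in\Gcal_\la}\mu(x)g(x)h(x)$. Because $P_\la\one\le1$ and
$\mu P_\la=\mu-\la$, expanding the square shows that
\[
   \langle g,(I-P_\la)g\rangle\ \ge\
   \frac12\sum_{x,y}\mu(x)P_\la(x,y)(g(x)-g(y))^2+\frac\la2\sum_xg(x)^2 ;
\]
no reversibility is needed for this. On a retained edge, $P_\la\ge e^{-L}$ in both directions, and
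the values of~$\mu$ on any one component~$H$ differ by a factor of at most~$e^K$. Set
\[
    q\ :=\ \min\Bigl\{1,\ \frac{\eta^2e^{-L-K}}{2D}\Bigr\},\qquad Q\ :=\ I-P_\la-q\one_B .
\]
Using \eqref{cheeger} on each component, we conclude that
\begin{equation}\label{posdef}
    \langle g,Qg\rangle\ >\ 0\qquad\mbox{for all non-zero $g$ of finite support in }\Gcal_\la .
\end{equation}

It remains to construct~$f$, which we do separately on each component of~$\Gcal_\la$. Fix a
vertex~$o$ of the component, and a finite subset $\Lambda$ containing~$o$. By~\eqref{posdef}, there
is a unique function~$g$, vanishing outside~$\Lambda$, with $Qg=\one_{\{o\}}$ on~$\Lambda$. Write
$g=g_+-g_-$. The off-diagonal entries of~$Q$ are non-positive, so that
\[
    0\ \le\ \langle g_-,Qg\rangle\ \le\ -\langle g_-,Qg_-\rangle ,
\]
and \eqref{posdef} forces $g_-=0$. The equation at~$o$ then gives $g(o)\ge1$. The function
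$g/g(o)$ satisfies \eqref{super} on~$\Lambda$. By~\eqref{ell}, its values at neighbours
$x,y\in\Lambda$ differ by a factor of at most $e^{\ell(x)}$. As $\Lambda$ increases to the whole
component, these functions therefore have a finite and positive pointwise limit along a
subsequence, and this limit satisfies~\eqref{super}.
\end{proofsect}

\begin{proofsect}{Proof of Theorem~\ref{thm2}}
Set $k:=2\,\bbE[(1+2M_\rt)\ell(\rt)]/(\alpha q)$. By Propositions \ref{crit} and~\ref{hardy} and
Markov's inequality, we have
\[
    \bP(Z_\la\le k)\ \ge\ \bbP(\rt\in B)-k^{-1}\bE[Z_\la\one_B(\rt)]\ \ge\ \alpha/2
\]
for all small~$\la$. Letting $\la\downarrow0$ gives $\bP(Z\le k)\ge\alpha/2$. The zero--one law of
Proposition~\ref{zeroone} in the Appendix completes the proof.
\end{proofsect}

\begin{proofsect}{Proof of Corollary~\ref{once}}
Suppose that the weights lie in $[1/w,w]$. If $x$ has degree~$k$, and $j$ of its outgoing edges are
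still unused, then the next departure uses one of them with probability at least $j/(w^2k)$.
Hence the conditional mean of~$M_x$, given the graph and the weights, is at most $w^2k(1+\ln k)$.
Also, $\ell(x)$ is at most $1+2\ln w+\ln\sum_{y\sim x}\deg y$. This verifies Assumption~2 on a
Cayley graph. On the Galton--Watson tree, before conditioning on survival, Jensen's inequality
bounds the mean of the last logarithm at~$\rt$, given that $\deg\rt=k$, by $\ln\{k(b+1)\}$. Both
expectations in Assumption~2 are therefore at most a multiple of
$\sum_kp_k(1+\ln(k+1))^2<\infty$, and they remain finite after conditioning. By Example~\ref{ex},
Theorem~\ref{thm2} now applies to almost every ergodic component of the marked graph.
\end{proofsect}

\section{A walk that changes its environment on $\Z^d$}\label{lattice}

In this section, $\Gcal=\Z^d$ with $d\ge2$, the root is the origin, and $\omega\equiv1/(2d)$.
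Assumption~1 now fails, and we use independence instead. We suppose that the words, regarded as
sequences of directions, are i.i.d., and that
\begin{equation}\label{exp}
     \bbE\bigl[e^{\theta M_0}\bigr]\ <\ \infty\qquad\mbox{for some }\theta>0 .
\end{equation}
Nothing is assumed about the directions in which their letters point. Define
\[
    L_n(x)\ :=\ \#\{0\le k<n\colon X_k=x\},\qquad R_n\ :=\ \#\{x\colon L_n(x)>0\},
\]
and set $g_n:=\ln n$ if $d=2$, and $g_n:=1$ if $d\ge3$.

\begin{theorem}\label{thm3}
For each $p>0$, there is a constant~$C$, depending on $p$, $d$ and the law of~$M_0$, such that
\[
     \bP\Bigl(\max_xL_n(x)>Cg_n\ln n\Bigr)\ \le\ n^{-p},\qquad n\ge3 .
\]
Consequently, for some $c>0$, we almost surely have $R_n\ge cn/(g_n\ln n)$ for all large~$n$.
\end{theorem}

\noindent The order $g_n\ln n$ cannot be improved, since it is that of the maximal local time of
simple random walk~\cite{ET}. For the directed once-reinforced walk, $M_0$ is a sum of $2d$
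geometric variables, so that \eqref{exp} holds. Since $R_n\le n$, we obtain the following.

\begin{corollary}
For the directed once-reinforced random walk on~$\Z^d$, for every $d\ge2$ and every $\delta>0$,
\[
     \lim_{n\to\infty}\frac{\ln R_n}{\ln n}\ =\ 1\qquad\mbox{a.s.}
\]
\end{corollary}

\begin{proofsect}{Proof of Theorem~\ref{thm3}}
The set of letters used by time~$n$ depends on the walk in a complicated way. We avoid having to
describe it, by replacing it with the set of all letters and applying the maximum principle.

Call a step \emph{free} if it does not use a letter. Let $W(x,y)$ be the number of free steps from
$x$ to~$y$ among the first $n$ steps, and set
\[
    W(x)\ :=\ \sum_yW(x,y)\ =\ (L_n(x)-M_x)_+,\qquad W^*\ :=\ \max_xW(x).
\]
Let $m(x,y)$ be the number of letters of~$c_x$ equal to~$y$, and let $P$ be the kernel of simple
random walk. Define
\[
    \beta(x)\ :=\ \sum_{y\sim x}m(y,x)-M_x,\qquad
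    \zeta(x)\ :=\ \sum_{y\sim x}W(y,x)-PW(x).
\]
Every visit to~$x$, other than one at time~$0$, is preceded by a step into~$x$. Thus
$L_n(x)\le\one_{\{0\}}(x)+\sum_{y\sim x}\{m(y,x)+W(y,x)\}$. If $W(x)>0$, then $L_n(x)=W(x)+M_x$,
and so
\begin{equation}\label{sub}
    (I-P)W\ \le\ \one_{\{0\}}+\beta+\zeta\qquad\mbox{on }\{W>0\}.
\end{equation}

Let $G$ be the Green function of simple random walk killed on leaving
$\Lambda:=[-n,n]^d\cap\Z^d$, extended by zero, and put $h:=G(\one_{\{0\}}+\beta+\zeta)$. The set
$\{W>0\}$ and its outer boundary lie in~$\Lambda$. By~\eqref{sub}, $W-h$ is subharmonic on that
set, and it equals $-h$ on its outer boundary. The maximum principle gives
\begin{equation}\label{max}
     W^*\ \le\ 2\max_{z\in\Lambda}|h(z)| .
\end{equation}
We use the standard facts that $G(z,x)\le G(z,z)\le Cg_n$, and that
\begin{equation}\label{green}
    \max_{x\sim y}|G(z,x)-G(z,y)|\ \le\ 2d,\qquad
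    \sum_x\sum_{y\sim x}\bigl(G(z,x)-G(z,y)\bigr)^2\ =\ 4d\,G(z,z).
\end{equation}
Here and below, the value of~$C$ may change from line to line.

First, we have
\[
    G\beta(z)\ =\ \sum_{x\in\Z^d}\,\sum_{y\sim x}m(x,y)\bigl(G(z,y)-G(z,x)\bigr).
\]
This has mean zero, since $\bbE[m(x,x+e)]$ does not depend on~$x$, and since
$\sum_x\{G(z,x+e)-G(z,x)\}=0$ for each unit vector~$e$. The terms indexed by~$x$ are independent.
They are bounded in absolute value by $a_xM_x$, for constants $a_x\le2d$ with
$\sum_xa_x^2\le Cg_n$, by~\eqref{green}. In view of~\eqref{exp}, Bernstein's inequality gives
\begin{equation}\label{bern}
    \bbP\bigl(|G\beta(z)|\ge t\bigr)\ \le\ 2\exp\Bigl\{-\frac{t^2}{C(g_n+t)}\Bigr\}.
\end{equation}

Next, let $I_k$ indicate that the step from~$X_k$ is free. Given the words, $I_k$ is determined
by $X_0,\ldots,X_k$. Hence
\[
    G\zeta(z)\ =\ \sum_{k=0}^{n-1}I_k\Bigl\{G(z,X_{k+1})-\frac1{2d}\sum_{y\sim X_k}G(z,y)\Bigr\}
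\]
is the value at time~$n$ of a $\bP_\omega$-martingale. By~\eqref{green}, its increments are bounded
by~$4d$, and the sum of their conditional variances is at most $2G(z,z)W^*$. Freedman's
inequality~\cite{Fr} states that, for a martingale starting at~$0$ with increments bounded by~$a$,
the probability that its modulus is at least~$t$, while the sum of the conditional variances is at
most~$v$, does not exceed $2\exp\{-t^2/(2v+2at)\}$. Thus, for $0\le j\le n$,
\begin{equation}\label{freed}
    \bP\bigl(|G\zeta(z)|\ge t,\ W^*=j\bigr)\ \le\ 2\exp\Bigl\{-\frac{t^2}{C(jg_n+t)}\Bigr\}.
\end{equation}

Take a union bound in \eqref{bern} and~\eqref{freed} over $z\in\Lambda$ and $0\le j\le n$.
With probability at least $1-\frac12n^{-p}$, it follows from~\eqref{max} that
\[
     W^*\ \le\ C\bigl(g_n+\ln n+\sqrt{W^*g_n\ln n}\,\bigr),
\]
and therefore that $W^*\le Cg_n\ln n$. By~\eqref{exp}, we also have
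$\max_{x\in\Lambda}M_x\le C\ln n$ with probability at least $1-\frac12n^{-p}$. Since
$L_n(x)\le W(x)+M_x$, the first assertion follows. The second comes from the Borel--Cantelli
lemma, because $n\le R_n\max_xL_n(x)$.
\end{proofsect}

\section{Appendix}

The first proposition is a version of the pruning argument of Benjamini, Lyons \&
Schramm~\cite{BLS}; see also \cite{AL}, Section~8. We include the proof because we need explicit
constants.

\begin{proposition}\label{prune}
Suppose that Assumption~1 holds. Let an invariant set of retained edges be given, with at most $D$
of them at any vertex, such that the expected number of other edges at~$\rt$ is at most~$\iota/4$.
Set $\eta:=\iota/8$. Then there is an invariant set~$B$, with $\bbP(\rt\in B)\ge\iota/(2D)$, such
that every finite $C\subset B$ is joined to $B\setminus C$ by at least $\eta|C|$ retained edges.
\end{proposition}

\begin{proofsect}{Proof}
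Say that a finite set $C\subset V$ is \emph{weak} in~$V$ if it is connected by retained edges, and
is joined to $V\setminus C$ by fewer than $\eta|C|$ of them. Let $(k_n)$ be a sequence in which
every positive integer occurs infinitely often, and let $B_0$ consist of all the vertices. At
stage~$n$, give independent uniform labels to the sets of size~$k_n$ that are weak in~$B_n$. Remove
each one whose label is smaller than those of all the others that intersect it, and call what is
left~$B_{n+1}$. Put $B:=\bigcap_nB_n$.

If $C$ were weak in~$B$, it would be weak in~$B_n$ for all large~$n$. At each such stage with
$k_n=|C|$, it is removed with a conditional probability that is bounded below in terms of $|C|$
and~$D$. Hence, almost surely, $B$ has no weak sets. Splitting a finite set into its components
gives the isoperimetric bound.

The removed sets and the singletons of~$B$ form an invariant partition into finite cells. An edge
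between different cells is either not retained, or is a retained edge within~$B$, or is a retained
edge from a set $C$ removed at some stage~$n$ to $B_n\setminus C$. Each removed set~$C$ accounts
for fewer than $\eta|C|$ edges of the last kind. Let each endpoint of each of these edges send mass
$1/|C|$ to every vertex of~$C$. No vertex receives more than~$2\eta$, and so the expected number of
such edges at~$\rt$ is at most~$2\eta$. Assumption~1 now gives
$\iota\le\iota/4+D\,\bbP(\rt\in B)+2\eta$, as required.
\end{proofsect}

\begin{proposition}\label{zeroone}
If the marked graph is unimodular and ergodic, then $\bP(Z=\infty)\in\{0,1\}$.
\end{proposition}

\begin{proofsect}{Proof}
We use the stacks without killing. Almost surely, each stack contains each neighbour infinitely
often. Suppose then that $N_a(a)=\infty$ for some~$a$, so that $N_a\equiv\infty$. At the $n$-th
return of the walk to~$a$, all the instructions read belong to erased loops. They thus form a
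succession of popped cycles, whose counts $u_n$ tend to infinity at every vertex. In any stacks,
the walk from~$x$ reads at least one instruction at~$x$. Proposition~\ref{pop}(i) therefore gives
$N_x(x)>u_n(x)$ for all~$n$, and hence $N_x(x)=\infty$ for all~$x$. So the event $\{Z=\infty\}$
does not depend on the root.

Given the environment, the stacks at different vertices are independent. Let $\sum_Sh_S$ be the
Hoeffding decomposition of the indicator of $\{Z=\infty\}$, where $S$ runs over the finite sets of
vertices, and put $v(x):=\sum_{S\ni x}\bE_\omega[h_S^2]/|S|$. The function $v$ does not depend on
the root, and $\sum_xv(x)$ is the conditional variance of the indicator, which is at most~$1$.
Since $\Gcal$ is infinite, taking $T(x,y):=v(y)$ in~\eqref{mtp} shows that $v$ vanishes almost
surely. Hence $\bP_\omega(Z=\infty)\in\{0,1\}$, and ergodicity makes this value constant.
\end{proofsect}

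\end{document}
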